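# Power-law bounds on the Néel temperature of the anisotropic 3D Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that anisotropy suppresses the ordering temperature of the 3D Hubbard model at least as a power law. For tunneling $t$ along chains and $t'\le t$ between them, spin and pair correlations decay exponentially whenever $T\ge A\sqrt{tt'}$, where $A$ is an absolute constant. This holds for every interaction $U$, every filling and every trapping potential. In the strongly coupled Mott regime the threshold drops to $Att'/U$. The earlier rigorous thresholds, of order $t$ and $t^2/U$, do not vanish with $t'$. We also bound the critical entropy in terms of the entropy of a single chain. Together with the Bethe ansatz solution, this shows that it vanishes as a power of $t'/t$. The proof is a percolation argument that works with signed weights.

---

The Hubbard model on the cubic lattice is expected to order antiferromagnetically near half filling, but little has been proved about the temperature at which it does so. Away from half filling the sign problem hinders unbiased simulations. Convergent high-temperature expansions stop at a scale set by the largest tunneling amplitude.

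Optical lattices allow the tunneling to be tuned separately in each direction, and this was used to observe short-range magnetism in weakly coupled chains [1]. Imriška *et al.* [2] analyzed that experiment with the dynamical cluster approximation. They found that anisotropy strengthens spin correlations along the chains and weakens them across, with a decay that appeared exponential. At $U=4t$ and $8t$, their critical entropy never exceeded the isotropic optimum $0.487(24)$. Later simulations treated further anisotropic geometries [3]. These calculations leave open what happens as $t'/t\to0$ at general interaction and filling.

Interchain mean-field theory predicts an ordering temperature that vanishes as a power of the interchain coupling [4,5], but the available theorems do not capture this. Koma and Tasaki [6] proved exponential decay at $t'=0$. Ueltschi [7] proved clustering and uniqueness in three dimensions for $T\gtrsim t$, and for $T\gtrsim t^2/U$ in the Mott regime. General clustering theorems for chains [8] allow correlation lengths exponentially large in $1/T$, too large to give a power law in $t'$. Recent work establishes the charge gap [9] and ground-state Néel order for nearly isotropic tunneling [10] at strong coupling. We know of no earlier proof of a power-law bound on the Néel temperature $T_N$. In this Letter we show that

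$$
T_N\le A\sqrt{tt'}\quad\text{(all $U$ and fillings)},\qquad
T_N\le A\,\frac{tt'}{U}\quad\text{(half filling, $U\ge At$)}. \tag{1}
$$

We work on an arbitrary finite set $\Lambda\subset\mathbb Z^3$, with

$$
H=-\sum_{\langle uv\rangle,\sigma}\left(t^\sigma_{uv}c^\dagger_{u\sigma}c_{v\sigma}+\text{h.c.}\right)+U\sum_u n_{u\uparrow}n_{u\downarrow}-\sum_{u,\sigma}\mu_u n_{u\sigma}. \tag{2}
$$

The amplitudes may be complex. They obey $|t^\sigma_{uv}|\le t$ on *chain bonds*, along $x$, and $|t^\sigma_{uv}|\le t'$ on *interchain bonds*, along $y$ and $z$, with $0<t'\le t$. The potential $\mu_u$ includes any trap. Brackets denote the Gibbs state at $\beta=1/T$. The *uniform model* of Ref. [2] has amplitudes exactly $t$ and $t'$ and constant $\mu_u$.

Throughout, $O$ is any operator that transfers one up-spin fermion from $r'=r+\Delta$ to $r$:

$$
\|O\|\le1,\qquad [n_{u\uparrow},O]=(\delta_{ur}-\delta_{ur'})\,O\quad\text{for all }u. \tag{3}
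$$

Examples are $S^+_rS^-_{r'}$, $c^\dagger_{r\uparrow}c_{r'\uparrow}$, and the pair correlators $c^\dagger_{r\uparrow}c^\dagger_{u\downarrow}c_{v\downarrow}c_{r'\uparrow}$ of any shape. For spin-independent amplitudes and $\Delta\ne0$, SU(2) symmetry identifies $-\langle S^+_rS^-_{r'}\rangle$ with the spin correlation $C(\Delta)=-2\langle S^z_rS^z_{r'}\rangle$.

Our method starts from the complex gauge transformation of Refs. [6,11], which by itself gives no decay in three dimensions. We use it only locally, to show that a net current between neighboring chain segments has small weight. The operator $O$ forces a current from $r$ to $r'$, and such currents fail to percolate. The outcome is a criterion in terms of kinetic energies. Related, nonrigorous bounds on two-dimensional superconductors appear in Ref. [12].

Fix $b=7$, $M=e^{3b}$ and a parameter $\tau\in[t',t]$. Let $\mathcal H$ be the convex set of Hamiltonians obtained from (2) by replacing the up-spin amplitudes with arbitrary complex numbers, of modulus at most $2t$ on chain bonds and $M\tau$ on interchain bonds.

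**Proposition.** *Suppose that at temperature $T$, for every member of $\mathcal H$, the quantity $2|\langle c^\dagger_{u\uparrow}c_{v\uparrow}\rangle|$ is at most $g$ on chain bonds and at most $g'\le g$ on interchain bonds. Put*

$$K=tg,\qquad K'=\tau g',\qquad L=\lceil 2b^2\beta K\rceil+b .$$

*There are absolute constants $A_0,A_1$ such that $T\ge A_0\sqrt{KK'}$ implies*

$$
|\langle O\rangle|\le A_1\,e^{-|\Delta_x|/L}\left(\frac{t'}{e\tau}\right)^{|\Delta_y|+|\Delta_z|}. \tag{4}
$$

*Proof.* We have $L\le2b^2\beta K+b+1$ and $K'\le\sqrt{KK'}$. Choosing $A_0$ so that $4M[2b^2/A_0^2+(b+1)/A_0]\le\frac12$ therefore gives

$$
\beta Kb^2/L+4M\beta K'L\le1. \tag{5}
$$

*Step 1: blocks and phases.* Cut each chain into blocks $jL\le x<(j+1)L$. The blocks that meet $\Lambda$ form a subgraph of a cubic lattice, whose edges we call *links*. A longitudinal link contains at most one bond, and a transverse link at most $L$ bonds.

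Orient all bonds $(u,v)$ in the positive direction, and give each link $\alpha$ a complex variable $\theta_\alpha$. On the bonds of $\alpha$, multiply $c^\dagger_{u\uparrow}c_{v\uparrow}$ by $e^{i\theta_\alpha}$ and $c^\dagger_{v\uparrow}c_{u\uparrow}$ by $e^{-i\theta_\alpha}$. This defines $H(\theta)$ and

$$
Z(\theta)=\operatorname{Tr}e^{-\beta H(\theta)},\qquad F(\theta)=\operatorname{Tr}\,O e^{-\beta H(\theta)} .
$$

Both functions are entire. As in the Byers–Yang argument [13], they are $2\pi$-periodic in each variable. For real $\theta$, $Z(\theta)>0$.

For any complex $\varphi$, conjugation by $\exp(i\sum_u\varphi_un_{u\uparrow})$ adds $\varphi_u-\varphi_v$ to the phase of bond $(u,v)$. It multiplies $O$ by $e^{i(\varphi_r-\varphi_{r'})}$ and leaves all other terms of $H$ unchanged.

*Step 2: imaginary phases are cheap.* Put $\lambda=\tau/t'$. Let $b_\alpha=b$ on longitudinal links and $b_\alpha=b+\ln\lambda$ on transverse links. Let $a$ and $h$ be real fields, with $h$ supported on a set $S$ of links and $|h_\alpha|\le b_\alpha$. We claim that

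$$
|Z(a+ih)|\le e^{|S|}Z(a),\qquad |F(a+ih)|\le e^{2b+|S|}Z(a). \tag{6}
$$

For each longitudinal link $\alpha\in S$, joining blocks $j$ and $j+1$ of a chain, set $\psi_u=-mh_\alpha/L$ at the site $x=jL+m$ of that chain, for $0\le m<L$. Set $\psi_u=0$ elsewhere, and conjugate with $\varphi=i\psi$. This spreads $h_\alpha$ evenly over the bond of $\alpha$ and the $L-1$ bonds inside block $j$. Different links use disjoint chain bonds, because $\psi$ vanishes on the first site of every block.

Since $|\psi_u|\le b$, the operator $O$ is multiplied by a factor at most $e^{2b}$. The resulting imaginary phases $\eta_{uv}$ satisfy the following bounds.

- On chain bonds, $|\eta_{uv}|\le b/L\le1$, and at most $L|S|$ of them are nonzero.
- On interchain bonds, $|\eta_{uv}|\le3b+\ln\lambda$, and at most $4L|S|$ of them are nonzero.

The Hermitian part $\tilde H$ of the conjugated Hamiltonian is $H(a)$ with each up-spin amplitude multiplied by $\cosh\eta_{uv}$. Both $\tilde H$ and $H(a)$ belong to $\mathcal H$. Their amplitudes differ by at most $t(b/L)^2$ on chain bonds and $M\tau$ on interchain bonds. Differentiating the logarithm of the partition function along the segment that joins them, and using (5), gives

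$$
\ln\frac{\operatorname{Tr}e^{-\beta\tilde H}}{Z(a)}\le\beta|S|\left[L\,t(b/L)^2g+4LM\tau g'\right]\le|S|.
$$

The Trotter formula and Hölder's inequality give $|\operatorname{Tr}Be^{X}|\le\|B\|\operatorname{Tr}e^{(X+X^\dagger)/2}$ for arbitrary matrices $B$ and $X$. This proves (6).

*Step 3: real phases are cheap.* Fix real values on all links but one, and write $Z=\sum_kz_ke^{ik\theta_\alpha}$ in the remaining variable. Shift the contour in the Fourier integral for $z_k$ to $\operatorname{Im}\theta_\alpha=-b\operatorname{sgn}k$. By (6),

$$|z_k|\le e^{1-b|k|}z_0\qquad(k\ne0).$$

For real $\theta_\alpha$ it follows that $|Z/z_0-1|\le w$, where $w=2e/(e^b-1)<1/200$. Changing one real phase thus changes $Z$ by at most a factor $R=(1+w)/(1-w)<1.02$. Changing the phases one at a time gives

$$
Z(a)\le R^{|S|}Z(0)\qquad\text{for real $a$ supported on $S$}. \tag{7}
$$

*Step 4: currents do not percolate.* Let $P_\alpha$ average a function over real $\theta_\alpha$, and put $Q_\alpha=1-P_\alpha$. These commuting projectors select zero and nonzero net current through $\alpha$.

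Expand $1=\prod_\alpha(P_\alpha+Q_\alpha)$. Group the terms by the connected cluster $\Gamma$ of $Q$-links attached to the block of $r$, allowing $\Gamma$ to be empty. Let $V$ consist of that block and all endpoints of links in $\Gamma$. Let $\partial\Gamma$ be the set of links outside $\Gamma$ that touch $V$. Then

$$
F(0)=\sum_\Gamma F_\Gamma,\qquad F_\Gamma=\Big(\prod_{\alpha\in\Gamma}Q_\alpha\prod_{\alpha\in\partial\Gamma}P_\alpha\,F\Big)(0). \tag{8}
$$

The same grouping, with every projector replaced by $\frac12$, gives $\sum_\Gamma2^{-|\Gamma|-|\partial\Gamma|}=1$. Since $|V|\le|\Gamma|+1$, we have $|\partial\Gamma|\le6|V|-2|\Gamma|\le4|\Gamma|+6$. Hence

$$
\sum_\Gamma32^{-|\Gamma|}\le64. \tag{9}
$$

Suppose the block of $r'$ is not in $V$. Take $\varphi$ equal to a real constant $\vartheta$ on the blocks of $V$, and zero elsewhere. This multiplies $O$ by $e^{i\vartheta}$ and shifts only variables on $\partial\Gamma$, which are averaged over. Thus $F_\Gamma=e^{i\vartheta}F_\Gamma$ for every $\vartheta$, so $F_\Gamma=0$.

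Every contributing cluster therefore reaches the block of $r'$. It has at least $|\Delta_x|/L-1$ longitudinal links and at least $d=|\Delta_y|+|\Delta_z|$ transverse links.

The term $F_\Gamma$ is a sum of Fourier coefficients in the variables on $\Gamma\cup\partial\Gamma$, with all other variables zero. The indices are $k_\alpha\neq0$ on $\Gamma$ and $k_\alpha=0$ on $\partial\Gamma$. On $\Gamma$, shift each contour to $\operatorname{Im}\theta_\alpha=-b_\alpha\operatorname{sgn}k_\alpha$. Applying (6) and (7), and summing over the indices, we obtain

$$
\frac{|F_\Gamma|}{Z(0)}\le e^{2b}R^{|\Gamma|+|\partial\Gamma|}\prod_{\alpha\in\Gamma}\frac{2e}{e^{b_\alpha}-1}
\le e^{2b}R^6\,(wR^5)^{|\Gamma|}\lambda^{-d}.
$$

Finally, $wR^5<1/(32e)$. The factor $32^{-|\Gamma|}$ is summed by (9), and $e^{-|\Gamma|}\le e^{1-|\Delta_x|/L-d}$. This gives (4) with $A_1=64e^{2b+1}R^6$. ∎

The weights $F_\Gamma$ need not be positive. Each is compared directly with the full partition function, so no information about the state outside the cluster is required.

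**Results and Discussions.** Below, $A$ is one sufficiently large absolute constant, and $\tau\in[t',t]$ is arbitrary.

**Theorem 1.** *For every $\Lambda$, every real $U$ and every potential $\mu_u$, if $T\ge A\sqrt{t\tau}$, then*

$$
|\langle O\rangle|\le A\,e^{-|\Delta_x|/\xi}\left(\frac{t'}{e\tau}\right)^{|\Delta_y|+|\Delta_z|},\qquad \xi=A\left(1+\frac tT\right). \tag{10}
$$

*Proof.* For any real $\vartheta$, the operator $e^{i\vartheta}c^\dagger_{u\uparrow}c_{v\uparrow}+\text{h.c.}$ has norm one. The Proposition therefore applies with $g=g'=1$. ∎

The proof is unchanged if any Hermitian term commuting with all $n_{u\uparrow}$ is added to $H$, such as a long-range density interaction. It is also unchanged if the traces are restricted to fixed atom numbers. The theorem thus covers a trapped gas without a local density approximation.

At strong coupling the kinetic energies are smaller, and the threshold falls further.

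**Theorem 2.** *Let $|U|\ge At$. If $U>0$, assume $U/4\le\mu_u\le3U/4$ for all $u$. If $U<0$, the potential is arbitrary. Then the bound (10) holds in the grand canonical ensemble for $T\ge At\tau/|U|$, with*

$$\xi=A\left(1+\frac{t^2}{|U|T}\right).$$

*Proof.* The Supplemental Material shows that, for $|U|\ge256Mt$, one may take

$$
g=1024M\,\frac{t}{|U|},\qquad g'=1024M\,\frac{\tau}{|U|}. \tag{11}
$$

Then $\sqrt{KK'}=1024Mt\tau/|U|$, and the Proposition applies. ∎

Following Ref. [2], we locate the transition of the uniform model by the divergence of the staggered susceptibility. Precisely, $T_N$ is the supremum of the temperatures at which the susceptibility per site is unbounded over boxes $\Lambda$. A static susceptibility is at most $\beta$ times the symmetrized equal-time structure factor [14]. Summing (10) with $\tau=t'$ therefore bounds it by a constant times $\beta\xi$, at every wave vector and in every volume. This proves Eq. (1).

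The same sum excludes long-range order in the spin and opposite-spin pair correlators. In particular, the superfluid transition temperature of the model with $U\le-At$ is at most $Att'/|U|$ at every filling.

At half filling, put $J=t^2/(t+U)$. Using Theorem 1 for $U\le At$ and Theorem 2 otherwise gives a statement uniform in the interaction:

$$
\sup_{U\ge0}\frac{T_N}{J}\le A(1+A)\sqrt{\frac{t'}{t}} . \tag{12}
$$

The freedom in $\tau$ quantifies the directional character of the correlations seen in Ref. [2]. For $A\sqrt{tt'}\le T\le At$, choose $\tau=T^2/(A^2t)$. Each step between chains then reduces the bound (10) by a factor of order $tt'/T^2$. Along the chains the correlation length is at most of order $t/T$. This order is already attained by free fermions on a single chain.

We next consider the critical entropy of the uniform half-filled model, with $U>0$ and $\mu=U/2$, in the thermodynamic limit. Let $s(T)$ be its entropy per particle, taken from above at any discontinuity, and put $s_N=s(T_N)$. Let $s_1(T)$ be the entropy of a single chain with the same $t$ and $U$.

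**Corollary.** *The critical entropy obeys*

$$
s_N\le s_1\big(2A\sqrt{tt'}\big)+\sqrt{t'/t}\quad(U>0),\qquad
s_N\le s_1\big(2Att'/U\big)+t'/t\quad(U\ge At). \tag{13}
$$

*Proof.* Let $f$ and $f_1$ be the grand potentials per site of the two systems. Switch off the interchain tunneling linearly. With two interchain bonds per site and two spin states, this gives $|f-f_1|\le4t'g'$. Here $g'=1$ is always allowed. For $U\ge At$ we may instead use (11) with $\tau=t'$, which the Supplemental Material proves for both spins and all intermediate amplitudes.

Both potentials are concave in $T$, so

$$
s(T)\le\frac{f(T)-f(2T)}T\le\frac{f_1(T)-f_1(2T)+8t'g'}T\le s_1(2T)+\frac{8t'g'}T .
$$

Since $s$ is nondecreasing, we may evaluate this at the thresholds in Eq. (1). Taking $A\ge8192M$ gives (13). ∎

The thermodynamic Bethe ansatz gives $s_1(T)\simeq\pi T/(3v_s)$ as $T\to0$ at fixed $U>0$, with $v_s=2tI_1(2\pi t/U)/I_0(2\pi t/U)$ [15]. With this input, which is used nowhere else, Eq. (13) yields

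$$
s_N=O\big(\sqrt{t'/t}\big)\ \text{ for each fixed }U>0,\qquad s_N=O(t'/t)\ \text{ for each fixed }U\ge At .
$$

Sufficiently strong anisotropy therefore drives the critical entropy to zero at every repulsion.

The exponent $1/2$ is optimal for arguments that use only U(1) symmetry and the size of the couplings. Steps 1–4 apply equally to classical plane rotators with couplings $J_\parallel\ge J_\perp$, and exclude order above a constant times $\sqrt{J_\parallel J_\perp}$. For that model the infrared bound [16] proves order below a constant times

$$
\left[\int\frac{d^3k}{J_\parallel(1-\cos k_x)+J_\perp(2-\cos k_y-\cos k_z)}\right]^{-1}\gtrsim\sqrt{J_\parallel J_\perp}\,.
$$

We do not claim that the bounds are sharp for the Hubbard model itself. At strong coupling one expects $T_N\sim t'^2/U$ up to logarithms [5], and we prove no lower bound on $T_N$. Our constant $A$ is very large, so the theorems describe the asymptotic dependence on anisotropy and give no numerical constraint at the ratio $t/t'=7.36$ of Ref. [1]. They also leave open orders that break only a discrete symmetry, such as dimerization.

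**Conclusions.** Weakly coupled Hubbard chains have no magnetic long-range order above a temperature of order $\sqrt{tt'}$, whatever the interaction, filling or trap. In the strongly coupled Mott regime this scale becomes $tt'/U$. The earlier rigorous thresholds for the decay of spin correlations are thereby lowered by factors of order $\sqrt{t'/t}$ and $t'/t$. The loss of critical entropy found numerically in Ref. [2] continues to zero as the chains decouple. Reaching the expected scale $t'^2/U$ would require control of the quantum fluctuations within a chain, which the present argument does not use.

## Supplemental Material: kinetic energy at strong coupling

The loop representation and Hölder estimate below are due to Grover [9], building on Ref. [17]. We give the full argument because we need spin-dependent amplitudes and the dependence on individual bonds.

**Lemma.** *Consider spin-$\frac12$ fermions on a finite graph, with arbitrary hopping amplitudes and with on-site terms diagonal in the occupation basis. Suppose that on every site the lower singly occupied state lies at least $E>0$ below both the empty and the doubly occupied state. Put $|t_{uv}|=\max_\sigma|t^\sigma_{uv}|$. Then, for $r\ne r'$, either spin and every temperature,*

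$$
|\langle c^\dagger_{r\sigma}c_{r'\sigma}\rangle|\le2\sum_{\omega:\,r\to r'}\ \prod_{uv\in\omega}\frac{4|t_{uv}|}{E}, \tag{S1}
$$

*where $\omega$ runs over nearest-neighbor walks.*

*Proof.* Shift the on-site energies so that the lower singly occupied state has energy zero. Expand $\operatorname{Tr}c^\dagger_{r\sigma}c_{r'\sigma}e^{-\beta H}$ in powers of the hopping. In finite volume this Dyson series converges absolutely. Its terms are histories of occupation numbers on a time circle of length $\beta$.

Each hop is an *event* with a donor site and a receiver site. We count the inserted operator as a special event at time zero, with donor $r'$ and receiver $r$. A *segment* is a maximal time interval, bounded by events, during which one site is doubly occupied or empty.

The site of a doubly occupied segment is the receiver at its start and the donor at its end. For an empty segment the roles are reversed. No event touches the site in between. Each event is the receiver end of exactly one segment and the donor end of exactly one segment. Events and segments therefore form disjoint cycles.

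Let $\gamma$ be the cycle through the special event. If it contains $m$ ordinary hops, it is specified by

- a walk of $m$ steps from $r$ to $r'$;
- the spins of the hops, with $2^m$ choices;
- the types of its $m+1$ segments, with $2^{m+1}$ choices;
- the lengths $\ell_1,\dots,\ell_m\in(0,\beta)$ of the first $m$ segments.

These data fix the last length. The change of variables from the hop times to $\ell_1,\dots,\ell_m$ has unit Jacobian.

Fix $\gamma$ and sum over all histories that contain it. Its events divide the circle into intervals of lengths $\delta_i$, with $\sum_i\delta_i=\beta$. During interval $i$, the cycle prescribes the states of a set $S_i$ of sites and forbids hops that touch them. All other hops are unrestricted, and they sum to $\Pi_ie^{-\delta_iH_i}$. Here $H_i$ is $H$ without the hopping terms touching $S_i$, and $\Pi_i$ projects on the prescribed states.

The weight of $\gamma$ is the trace of the product of these factors, with the $m+1$ event operators between them. Their Schatten norms obey

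$$
\|\Pi_ie^{-\delta_iH_i}\|_{\beta/\delta_i}\le e^{-E|S_i|\delta_i}\,Z_{\Lambda\setminus S_i}^{\,\delta_i/\beta},
$$

where $Z_{\Lambda\setminus S}$ is the partition function with the sites of $S$ deleted.

We have $Z_{\Lambda\setminus S}\le Z_\Lambda$. To see this, apply Peierls' inequality to the products of eigenstates on $\Lambda\setminus S$ with the zero-energy singly occupied states on $S$. Every hopping term that touches $S$ has zero expectation in these states.

The sum $\sum_i|S_i|\delta_i$ is the total length of the segments of $\gamma$. Hölder's inequality therefore bounds the modulus of the weight of $\gamma$ by

$$
Z_\Lambda\,e^{-E(\ell_1+\dots+\ell_m)}\prod_{uv\in\omega}|t_{uv}| .
$$

Integrating each $\ell_j$ over $(0,\infty)$ and summing over spins, types and walks gives (S1). ∎

*Derivation of Eq. (11).* For $U>0$, the empty and doubly occupied states lie $\mu_u$ and $U-\mu_u$ above the singly occupied ones. We may take $E=U/4$.

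For $U<0$, apply $c_{u\downarrow}\leftrightarrow c^\dagger_{u\downarrow}$. This preserves the up-spin operators and the moduli of all amplitudes. The singly occupied states now have energies $0$ and $U-2\mu_u$, and the other two states have energy $-\mu_u$. Since $-\mu_u-\min(0,U-2\mu_u)\ge|U|/2$, we may again take $E=|U|/4$.

Let the amplitudes of both spins be bounded by $2t$ on chain bonds and $M\tau$ on interchain bonds, as they are throughout $\mathcal H$. The total weight in (S1) of all steps from a site, and that of the interchain steps alone, are then at most

$$
\rho=\frac{128Mt}{|U|}\qquad\text{and}\qquad\rho'=\frac{64M\tau}{|U|},
$$

respectively. For $|U|\ge256Mt$ we have $\rho\le\frac12$.

On a chain bond, (S1) is at most $2\sum_{m\ge1}\rho^m\le4\rho$. A walk between different chains contains at least one interchain step. On an interchain bond, (S1) is therefore at most $2\sum_{m\ge1}m\rho'\rho^{m-1}\le8\rho'$. Thus $g=8\rho$ and $g'=16\rho'$ are admissible, which is Eq. (11).
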